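\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Congruences decide the density of affine orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a semigroup generated by finitely many expanding integer maps $x\mapsto a_ix+b_i$, with arbitrary relations and an arbitrary value of $\sum 1/a_i$. Under a mild hypothesis, to which we know no exception, we prove that the orbits of $W$ have positive density if and only if its profinite attractor has positive Haar measure. The hypothesis holds, for instance, if $\sum_{p\nmid a_i}1/a_i<1$ for each prime $p$ dividing a slope. In this case we also prove that every orbit has a natural density, unless all slopes are powers of one integer. We further show that overlaps in the real dynamics of $W$ force positive density. As a consequence, Klarner's semigroup $\langle 2x,3x+2,6x+3\rangle$, whose orbits have density $0$ by a theorem of Kalmynin, is maximal with this property.
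\end{abstract}

\section{Introduction and main results}

Fix maps $A_ix=a_ix+b_i$, $1\le i\le r$, with integers $a_i\ge2$ and $b_i\ge0$. They generate a semigroup $W=\langle A_1,\ldots,A_r\rangle$, in which we include the identity. Its elements are maps $wx=a_wx+b_w$, and different words may give the same element. For a set $B$ we put $W(B)=\bigcup_{w\in W}wB$, and by an orbit we mean $W(\{n\})$ with $n\in\Z_{\ge0}$. The following question goes back to Klarner and Rado \cite{KR} and to Erd\H{o}s and Graham \cite{EG}; its history is told in \cite{Lagarias}.

\begin{problem}
Which semigroups $W$ have orbits of positive density?
\end{problem}

Erd\H{o}s showed that the density is zero if $\sum 1/a_i<1$, see \cite{KR}. For equal slopes the problem is treated in \cite{Klarner,KPT}. Work on mixed slopes has concentrated on the \emph{balanced} case $\sum1/a_i=1$, where both answers occur. Shamazov and Talambutsa \cite{ST} obtained positive density when the progressions $A_i\Z$ partition $\Z$. Kalmynin \cite{Kalmynin} found a necessary condition for positive lower density, the existence of a bounded stationary measure on a profinite group. He deduced that $\langle 2x,3x+2,6x+3\rangle$ and five similar semigroups have orbits of density zero, which settled Klarner's problem \cite[E36]{Guy}. For $\sum1/a_i>1$ we are aware of no general criterion. One such semigroup was shown to have positive density by Korsky \cite{Korsky}, in his solution of Hofstadter's problem. Miao and Xu \cite{MX} relate the growth of orbits to a $p$-adic attractor when the slopes are powers of a prime $p$.

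There is an evident obstruction to positive density. Let $P$ be the product of the primes dividing $a_1\cdots a_r$, let $\mu$ be the Haar probability measure on $\Z_P=\prod_{p\mid P}\Z_p$, and put
\[
E_k=\bigcup_{i_1,\ldots,i_k}A_{i_1}\cdots A_{i_k}\Z_P,\qquad E=E(W)=\bigcap_{k\ge1}E_k,\qquad \delta(W)=\mu(E).
\]
Thus $\delta(W)$ is the limit of the densities of the periodic sets $\bigcup A_{i_1}\cdots A_{i_k}\Z$. If $B\subseteq\Z_{\ge0}$ has density zero, then so does $W(B)\setminus E_k$, since it lies in finitely many images of $B$. Hence
\begin{equation}\label{upper}
\text{the upper density of }W(B)\text{ is at most }\delta(W).
\end{equation}
Our main result says that this is the only obstruction. The difficulty is that the progressions $w\Z$ with $a_w\approx x$ have, for mixed slopes, a common period far greater than $x$. The density of their union therefore gives no direct information on their first few terms, which are the ones that make up an orbit.

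To state the result, let $K=K(W)$ be the real attractor of $W$, that is, the non-empty compact set $K\subset\mathbb R$ with $K=\bigcup A_i^{-1}K$. It has non-empty interior exactly when $W$ satisfies the real dynamics condition of \cite{Kalmynin}.

\begin{definition}
For $m\mid P$, the \emph{face} $W_m$ is the semigroup generated by the $A_i$ with $\gcd(a_i,m)=1$. It is \emph{proper} if $m>1$. A semigroup $V$ is \emph{thin} if $\sum_{w\in V}a_w^{-s}<\infty$ for some $s<1$. We call $W$ \emph{tame} if every proper face $V$ is thin, or has $\delta(V)>0$, or has a real attractor with non-empty interior.
\end{definition}

We know no semigroup that is not tame. All proper faces are thin, and so $W$ is tame, whenever
\begin{equation}\label{slopes}
\sum_{i:\ p\nmid a_i}\frac1{a_i}<1\qquad\text{for every prime }p\mid P.
\end{equation}
This covers all balanced semigroups and all semigroups whose slopes have the same prime divisors. Also, $W$ is tame whenever $P$ has at most two prime factors (Remark~\ref{two}).

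\begin{theorem}\label{main}
Let $W$ be tame.
\begin{enumerate}
\item If $\delta(W)=0$, then $W(B)$ has density zero for every $B\subseteq\Z_{\ge0}$ of density zero.
\item If $\delta(W)>0$, then every orbit of $W$ has positive lower density. Moreover, the lower density of $W(\{0,\ldots,N\})$ tends to $\delta(W)$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the balanced case the sets $A_iE$ are almost disjoint, so $\nu=\mu|_E$ satisfies $\nu=\sum a_i^{-1}(A_i)_*\nu$. Conversely, every finite measure satisfying this equation is carried by $E$. So $\delta(W)>0$ if and only if there is a non-zero KR-measure in the sense of \cite{Kalmynin}, and Theorem~\ref{main} shows that Kalmynin's necessary condition is also sufficient.
\end{remark}

An orbit need not have a density, as the orbit of $2$ under $\langle 2x,2x+1\rangle$ shows. With mixed slopes the situation is better.

\begin{theorem}\label{exists}
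Suppose that $W$ satisfies \eqref{slopes} or, more generally, that $W$ is tame and all its proper faces have $\delta=0$. Suppose also that the $a_i$ are not all powers of one integer. Then $W(B)$ has a natural density for every $B\subseteq\Z_{\ge0}$ of density zero. More precisely, there is $\theta=\theta(B)\in[0,1]$ such that $W(B)\cap C$ has density $\theta\mu(E\cap C)$ for every class $C=c+P^n\Z_P$.
\end{theorem}

Positive density can often be read off from the real dynamics. Recall that the system $\{A_i^{-1}\}$ has the \emph{weak separation property} if the identity is an isolated point of $\{w'w^{-1}:w,w'\in W\}$, see \cite{Zerner}.

\begin{theorem}\label{real}
If $K$ has non-empty interior and the weak separation property fails, then every orbit of $W$ has positive lower density.
\end{theorem}

No tameness is assumed here. The same method shows that Klarner's example lies exactly on the boundary between the two answers to Problem~1.

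\begin{theorem}\label{maximal}
Let $Ax=ax+c$, with integers $a\ge2$ and $c\ge0$, be any map outside $\langle 2x,3x+2,6x+3\rangle$. Then every orbit of $\langle 2x,3x+2,6x+3,A\rangle$ has positive lower density. If $a\ge3$, it has a natural density.
\end{theorem}

All four results rest on a packing theorem for residue classes. We state it in Section~2, where we also derive densities from it, and prove it in Section~3. Section~4 verifies its hypothesis and completes the proofs of Theorems~\ref{main}--\ref{real}. Theorem~\ref{maximal} is proved in Section~5, and Section~6 lists what remains open.

\section{From packings to densities}

Let $p_1,\ldots,p_d$ be the prime factors of $P$. A \emph{modulus} is a positive integer dividing a power of $P$, and a \emph{cell} of modulus $g$ is a set $c+g\Z_P$ with $c\in\Z_P$. Write $\E_gf(z)$ for the mean of $f$ over $z+g\Z_P$, and put $f^*=\sup_g\E_g|f|$. The operator $\E_g$ is the product of the commuting operators $\E^{(i)}_{n_i}$, $n_i=v_{p_i}(g)$, where $\E^{(i)}_n$ averages the $i$-th coordinate over its class modulo $p_i^n$. Applying Doob's inequality in each coordinate, we get
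\begin{equation}\label{doob}
\|f^*\|_2\le2^d\|f\|_2.
\end{equation}
Approximation by locally constant functions then shows that, for bounded $f$ and almost all $z$,
\begin{equation}\label{diff}
\E_g|f-f(z)|(z)\to0\qquad\text{as }\min_{p\mid P}v_p(g)\to\infty.
\end{equation}

Each $z\in E$ has an \emph{address}: a sequence $i_1,i_2,\ldots$ with $z\in A_{i_1}\cdots A_{i_k}\Z_P$ for all $k$. Let $E^\circ=E^\circ(W)\subseteq E$ be the set of points which lie, for every $n$, in some $w\Z_P$ with $P^n\mid a_w$.

\begin{lemma}\label{zeroone}
If $U\subseteq\Z_P$ has positive measure, then $W(U)$ contains almost all of $E^\circ$. If all proper faces have $\delta=0$, then $\mu(E\setminus E^\circ)=0$.
\end{lemma}
\begin{proof}
The set $E^\circ\setminus W(U)$ has relative measure at most $1-\mu(U)$ in every cell $w\Z_P$, so it is null by \eqref{diff}. An address of a point of $E\setminus E^\circ$ eventually uses only the generators of some $W_p$, so the point lies in $W(E(W_p))$.
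\end{proof}

\begin{definition}
For a positive integer $\kappa$, let $F_\kappa$ be the set of $y\in\Z_P$ for which there are $u_1,u_2,\ldots\in W$ such that, for all $n\ge1$,
\begin{equation}\label{fast}
P\mid a_{u_n},\qquad a_{u_1\cdots u_n}\le2^{\kappa n},\qquad y\in u_1\cdots u_n\Z_P.
\end{equation}
We call $W$ \emph{fast} if $\mu(F_\kappa)>0$ for some $\kappa$.
\end{definition}

By K\"onig's lemma, $F_\kappa$ is the intersection of the decreasing clopen sets obtained by imposing \eqref{fast} only for $n\le N$. In this section and the next, $W$ is fast. We fix $F=F_\kappa$ of positive measure and put $E^*=W(F)\subseteq E^\circ$.

\begin{definition}
An \emph{$(\eps,H)$-packing at height $T$} is a finite family of pairwise disjoint cells $w_jC_j$, where $w_j\in W$, the $C_j$ are cells of modulus $P^H$, and
\[
|\log a_{w_j}-T|\le H,\qquad \sum_j\mu\big(w_j(C_j\cap E^*)\big)\ge\mu(E^*)-\eps.
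\]
\end{definition}

\begin{theorem}\label{packing}
Let $W$ be fast. For every $\eps>0$ there is $H$ such that $(\eps,H)$-packings exist at all sufficiently large heights.
\end{theorem}

The point is that $H$ does not depend on the height. We may discard the $C_j$ which miss $E^*$, and we do so in this section. Then every $C_j$ contains a cell $u\Z_P$ with $u\in W$, because $E^*\subseteq E^\circ$.

Put $b=\max b_i$. By induction, $0\le b_w\le b(a_w-1)$. Hence the counting function $\omega(x,C)=\#(W(B)\cap C\cap[0,x])$ satisfies
\begin{equation}\label{transfer}
\omega(x,wC)\ge\omega(x/a_w-b,C).
\end{equation}

\begin{lemma}\label{positive}
If $W$ is fast, then every orbit has positive lower density, and the lower density of $W(\{0,\ldots,N\})$ is at least $\mu(E^*)-o(1)$ as $N\to\infty$.
\end{lemma}
\begin{proof}
Fix an orbit and apply Theorem~\ref{packing} with $\eps=\mu(E^*)/2$. Each $C_j$ contains a point of the orbit. There are finitely many cells of modulus $P^H$, so this point can be taken below a constant $Y$ independent of $T$. A packing at height $T$ has at least $\eps e^{T-H}$ cells. They are disjoint, and each contains a point of the orbit below $e^{T+H}(Y+b)$. This proves the first claim.

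For the second, take $B=\{0,\ldots,N\}$, any $\eps$, and $T=\log(x/N)+H$ with $x$ large. Then $Ne^{-2H}\le x/a_{w_j}\le N$, and \eqref{transfer} gives
\[
\omega(x,w_jC_j)\ge x\mu(w_jC_j)\big(1-(b+P^H)e^{2H}/N\big).
\]
It remains to sum over $j$.
\end{proof}

\begin{lemma}\label{limit}
Suppose that $W$ is fast, that $\mu(E\setminus E^*)=0$, and that the $a_i$ are not all powers of one integer. Then the conclusion of Theorem~\ref{exists} holds.
\end{lemma}
\begin{proof}
As in \cite{Kalmynin}, we pass from $W(B)$ to measures on $\Z_P$, but we keep track of the scale. Call $(\nu_t)_{t\in\mathbb R}$ a \emph{profile} if there are $T_n\to\infty$ such that
\[
\nu_t(C)=\lim_{n\to\infty}e^{-T_n-t}\omega(e^{T_n+t},C)
\]
for all cells $C$, locally uniformly in $t$. For $x'\ge x$ the values of $\omega(x,C)/x$ at $x$ and $x'$ differ by at most $\log(x'/x)+1/x$. So every sequence $T_n\to\infty$ has a subsequence defining a profile, and the functions $t\mapsto\nu_t(C)$ are $1$-Lipschitz. The profiles form a compact set $\Omega$, invariant under shifts of $t$. By the argument for \eqref{upper}, each $\nu_t$ extends to a measure $\nu_t\le\mu|_E$. By \eqref{transfer},
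\begin{equation}\label{super}
\nu_{t+\log a_w}\ge a_w^{-1}w_*\nu_t.
\end{equation}
Write $\delta=\mu(E)$ and $\|\nu\|=\nu(\Z_P)$. Two of the slopes are multiplicatively independent, so the gaps in the set $\{\log a_w\}$ tend to zero.

For a non-empty closed shift-invariant set $\Omega'\subseteq\Omega$, define $\theta'$ by $\theta'\delta=\min_{\Omega'}\|\nu_0\|$. Let $\theta$ be this number for $\Omega$ itself.

\emph{Step 1: every profile in $\Omega'$ satisfies $\nu_t\ge\theta'\mu|_E$, and the constant family $\theta'\mu|_E$ is a profile.} By \eqref{super},
\[
\nu_t(wE)\ge a_w^{-1}\|\nu_{t-\log a_w}\|\ge\theta'\mu(wE).
\]
The set $wE$ fills the fixed proportion $\delta$ of $w\Z_P$. So \eqref{diff} shows that $d\nu_t/d\mu\ge\theta'$ almost everywhere on $E^\circ$, hence on $E$. A profile attaining the minimum therefore has $\nu_0=\theta'\mu|_E$, and then the last display gives $\|\nu_{-\log a_w}\|=\theta'\delta$ for all $w$. By the Lipschitz property, $\nu_t\to\theta'\mu|_E$ as $t\to-\infty$. The constant family is thus a limit of shifts of this profile.

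\emph{Step 2: $\theta'=\theta$.} Take $\eps>0$ and the corresponding $H$. By Step~1 there is $Y$ such that
\[
\omega(y-b,C)\ge y\big(\theta'\mu(C\cap E)-\eps\mu(C)\big)
\]
for all cells $C$ of modulus $P^H$ and all $y$ with $|\log(y/Y)|\le H$. Summing \eqref{transfer} over a packing at height $\log(x/Y)$, we get $\omega(x,\Z_P)\ge x(\theta'\delta-2\eps)$ for all large $x$. Hence $\theta\ge\theta'$, and the reverse inequality is clear.

\emph{Step 3: $\theta\mu|_E$ is the only profile.} Given a profile, the measures $\xi_t=\nu_t-\theta\mu|_E$ are non-negative and satisfy \eqref{super}. Suppose that $\xi_t\neq0$ for some $t$. Then this holds on an interval, and by \eqref{super} and the shrinking gaps it holds for all large $t$. By \eqref{super} again, if a cell $C$ contains some $u\Z_P$, then $\xi_t(C)>0$ for all large $t$. Take $H$ corresponding to $\eps=\delta/2$. There are $t_0$ and $c>0$ such that $\xi_t(C)\ge c\mu(C)$ for all such cells of modulus $P^H$ and all $|t-t_0|\le H$. For large $T$, a packing at height $T$ gives
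\[
\|\xi_{t_0+T}\|\ge\sum_ja_{w_j}^{-1}\xi_{t_0+T-\log a_{w_j}}(C_j)\ge c\delta/2.
\]
So the limit points of the shifts $(\nu_{t+T})_t$ as $T\to+\infty$ form a set $\Omega'$ with $\theta'>\theta$. This contradicts Step~2.

Since there is only one profile, $\omega(x,C)/x\to\theta\mu(E\cap C)$ for every cell $C$.
\end{proof}

\section{Existence of packings}

To prove Theorem~\ref{packing} we reveal the digits of a point $z\in E^*$ little by little, trying to keep the revealed cell comparable to a cell $w\Z_P$ with $z\in wF$. Membership in $wF$ cannot be certified from finitely many digits, so we shall sometimes follow a wrong $w$. The work lies in showing that recovery from such errors takes a small fraction of the time.

We need two facts about measurable sets $Z\subseteq\Z_P$. By rescaling, both hold inside any cell, with relative measure. The first is a martingale form of the Solyanik estimate, see Hagelstein and Parissis \cite{HP}.

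\begin{lemma}\label{sol}
Let $0<\gamma<1$. The points $z\in Z$ such that $\E_g1_Z(z)<\gamma^d$ for some $g$ form a set of measure at most $d\gamma$.
\end{lemma}
\begin{proof}
Put $Z_0=Z$ and $Z_i=\{z\in Z_{i-1}:\E^{(i)}_n1_{Z_{i-1}}(z)\ge\gamma\text{ for all }n\}$. Stopping the martingale when it first drops below $\gamma$, we see that $\mu(Z_{i-1}\setminus Z_i)\le\gamma$. Since $\E_n^{(i)}1_{Z_{i-1}}\ge\gamma1_{Z_i}$, we have $\E_g1_Z\ge\gamma^d1_{Z_d}$ for all $g$.
\end{proof}

\begin{lemma}\label{porous}
For all $k\ge1$ and $\eps>0$ there is $n$ with the following property. Suppose that for each $z\in Z$ there are moduli $g_1,\ldots,g_n$, depending on $z$, such that $Pg_j\mid g_{j+1}$ and each cell $z+g_j\Z_P$ contains a cell of modulus $g_jP^k$ disjoint from $Z$. Then $\mu(Z)\le\eps$.
\end{lemma}
\begin{proof}
Put $f=1_Z$ and $f_{i,m}=(\E^{(i)}_{m+k}-\E^{(i)}_m)f$. By \eqref{doob} and the orthogonality of martingale differences, the function $\Sigma=\sum_{i,m}(f_{i,m}^*)^2$ has integral at most $4^ddk$. Changing one coordinate at a time, we obtain
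\[
\E_g|\E_{gP^k}f-\E_gf|\le\sum_{i=1}^d\E_g|f_{i,v_{p_i}(g)}|\le\sum_{i=1}^df^*_{i,v_{p_i}(g)}.
\]
Let $z\in Z$ lie outside the set of Lemma~\ref{sol}. For $g=g_j$ the left-hand side at $z$ is at least $\gamma^dP^{-k}$. For each $i$ the numbers $v_{p_i}(g_j)$ are distinct, so $\Sigma(z)\ge n\gamma^{2d}P^{-2k}/d$. Therefore
\[
\mu(Z)\le d\gamma+\frac{4^dd^2kP^{2k}}{n\gamma^{2d}},
\]
and we choose first $\gamma$ and then $n$.
\end{proof}

For a point $z$ and a modulus $g$, put
\[
\rho(z,g)=\min\Big\{\max_{p\mid P}|v_p(a_w)-v_p(g)|:\ w\in W,\ z\in wF\Big\}.
\]
This is finite exactly for $z\in E^*$. Let $\lambda=3\kappa+1$ and $Q(\eps)=(2d/\eps)^d$. The next lemma uses the greedy selection of C\'ordoba and Fefferman \cite{CF}. It is essential that $Q(\eps)$ does not depend on $C$, and that $\lambda$ depends on neither $C$ nor $\eps$.

\begin{lemma}\label{select}
Let $C$ be a cell, let $0<\eps<1$, and let $L$ be an integer, large in terms of $C$ and $\eps$. For every cell $D$, of modulus $g$, there is a finite set $\mathcal V\subset W$ such that
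\begin{equation}\label{range}
wC\subseteq D\quad\text{and}\quad gP^L\mid a_w\mid gP^{\lambda L}
\end{equation}
for all $w\in\mathcal V$, and
\[
\sum_{w\in\mathcal V}\mu(wC)\le Q(\eps)\mu(D),\qquad
\mu\Big(\{z\in D:\rho(z,g)\le L\}\setminus\bigcup_{w\in\mathcal V}wC\Big)\le\eps\mu(D).
\]
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the finite set of all $w\in W$ satisfying \eqref{range}, and let $Z$ consist of the $z\in D$ with $\rho(z,g)\le L$ which lie in no $wC$, $w\in\mathcal R$. Write such a point as $z=wy$, where $y\in F$ and $w$ attains $\rho(z,g)$, and take $u_1,u_2,\ldots$ from \eqref{fast}. For $2L<n\le3L$ the map $w_n=wu_1\cdots u_n$ belongs to $\mathcal R$. The cell $w_n\Z_P$ contains $z$, and its subcell $w_nC$ misses $Z$. By Lemma~\ref{porous}, $\mu(Z)\le\eps\mu(D)/2$ if $L$ is large.

Now go through $\mathcal R$ in any order. Put $w$ into $\mathcal V$ if the proportion of $wC$ not covered by earlier choices is at least $1/Q(\eps)$. This gives the first inequality. The set $\bigcup_{\mathcal R}wC\setminus\bigcup_{\mathcal V}wC$ has relative measure less than $1/Q(\eps)$ in every $wC$, $w\in\mathcal R$. By Lemma~\ref{sol}, its measure is at most $\eps\mu(D)/2$.
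\end{proof}

The following lemma is the recovery step. It reduces $\rho$ from $L$ to $\eps L$ while revealing $O(L)$ digits, with an implied constant independent of $\eps$. Put $\Lambda=7\lambda^2$.

\begin{lemma}\label{step}
Let $0<\eps<1$ and let $L\ge L_0(\eps)$ be an integer. Every cell $D$, of modulus $g$, can be partitioned into cells whose moduli $g'$ satisfy $gP^L\mid g'\mid gP^{\Lambda L}$, with some of the cells \emph{marked}, so that the following holds.
\begin{enumerate}
\item Each marked cell comes with a representation $wC'$, where $w\in W$ and $C'$ is a cell of modulus $P^h$, $h\le\eps L$.
\item Call $z\in D$ \emph{bad} if either it lies in a marked cell $wC'$ and $z\notin wF$, or it lies in an unmarked cell and $\rho(z,g)\le L$. The bad points have measure at most $\eps\mu(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m=\lceil4\lambda^2/\eps\rceil$ and $Q_{-1}=1$. For $0\le j\le m$, define
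\[
\eps_j=\frac{\eps}{(2m+2)Q_{j-1}},\qquad Q_j=Q_{j-1}Q(\eps_j).
\]
Since $\mu(F)>0$, there is a cell $C$, of some modulus $P^k$, with $\mu(C\setminus F)\le\eta\mu(C)$, where $\eta=\eps/((2m+2)Q_m)$. These choices do not depend on $L$ or $D$. Put $s=\lfloor\eps L/(2\lambda)\rfloor$ and $h=2\lambda s$. For large $L$ we have $s\ge2k$ and $\lambda L\le ms\le(m+1)s\le3\lambda L$.

We apply Lemma~\ref{select} $m+1$ times, always with this $C$. Let $\mathcal V_0$ be the family for the cell $D$ with parameters $L,\eps_0$. For $1\le j\le m$, let $\mathcal V_j$ be the family for the cell $C$ in place of $D$, with parameters $s,\eps_j$. As $\rho(y,P^k)\le s$ for $y\in F$, the cells $uC$ with $u\in\mathcal V_j$ cover $C\cap F$ up to measure $\eps_j\mu(C)$. By induction on $j$,
\begin{equation}\label{mass}
\sum_{u_0\in\mathcal V_0,\ldots,u_j\in\mathcal V_j}\mu(u_0\cdots u_jC)\le Q_j\mu(D).
\end{equation}

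Order each $\mathcal V_j$. Given $z\in D$, choose successively, for $j=0,\ldots,m$, the first $u_j\in\mathcal V_j$ with $z\in u_0\cdots u_jC$. If all these choices are possible, put $w=u_0\cdots u_m$ and $g'=a_wP^h$, and mark the cell $z+g'\Z_P$. It has the required form $wC'$, and for every $p\mid P$
\[
L+\lambda L+h\le v_p(g'/g)\le\lambda L+(m+1)h\le\Lambda L.
\]
The choice of $u_0$ depends only on $z$ modulo $gP^{\lambda L+k}$. Given $u_0,\ldots,u_{j-1}$, the choice of $u_j$ depends only on $z$ modulo $a_{u_0\cdots u_{j-1}}P^{2k+\lambda s}$. All these moduli divide $g'$, so all points of a marked cell make the same choices. Hence distinct marked cells are disjoint. Divide the rest of $D$ into unmarked cells of modulus $gP^{\Lambda L}$.

The bad points for which $u_0$ cannot be chosen have measure at most $\eps_0\mu(D)$. Every other bad point lies in a set $u_0\cdots u_j(C\setminus F)$ with $0\le j\le m$, or in a set
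\[
u_0\cdots u_{j-1}\Big((C\cap F)\setminus\bigcup_{u\in\mathcal V_j}uC\Big)
\]
with $1\le j\le m$. By \eqref{mass}, the relative measure of all bad points is at most $\sum_{j=0}^m(Q_{j-1}\eps_j+Q_j\eta)\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{packing}]
Put $M=2\Lambda+2$. Take $0<\eta\le1/(2M^2)$ and an integer $L_0\ge L_0(\eta)$. We attach to each $z\in\Z_P$ cells $D_k\ni z$, of moduli $g_k$, and levels $L_k$. Start with $D_0=\Z_P$ and the level $L_0$. Given $D_k$ and $L_k$, take a partition from Lemma~\ref{step} with error $\eta$, fixed once for this cell and level, and let $D_{k+1}$ be the part containing $z$. Set
\[
L_{k+1}=\begin{cases}\max(L_0,L_k/M)&\text{if }D_{k+1}\text{ is marked},\\ ML_k&\text{otherwise}.\end{cases}
\]
Call the $k$-th step \emph{bad} if $z$ is a bad point of this partition. Call it \emph{ordinary} if it is not bad, $D_{k+1}$ is marked, and $L_k=L_0$.

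For $z\in E^*$ put $\rho_k=\rho(z,g_k)$ and
\[
\Phi_k=\max\big(L_k,\ 2M\rho_k-(M-1)L_k\big).
\]
We claim that
\begin{equation}\label{potential}
\Phi_{k+1}-\Phi_k\le-\tfrac12L_k1_{\{\text{step }k\text{ is not ordinary}\}}+M^2L_k1_{\{\text{step }k\text{ is bad}\}}.
\end{equation}
We always have $\rho_{k+1}\le\rho_k+\Lambda L_k$, that is, $2M\rho_{k+1}\le2M\rho_k+M(M-2)L_k$. This gives $\Phi_{k+1}\le\Phi_k+(M^2-1)L_k$, which settles bad steps. Suppose that the step is not bad. If $D_{k+1}$ is marked, then $\rho_{k+1}\le\eta L_k$, so $\Phi_{k+1}=L_{k+1}$, while $\Phi_k\ge L_k$. If $D_{k+1}$ is unmarked, then $\rho_k>L_k$, so $\Phi_k\ge(M+1)L_k$ and
\[
\Phi_{k+1}\le\max(ML_k,\ 2M\rho_k-ML_k)\le\Phi_k-L_k.
\]
In both cases \eqref{potential} follows.

Let $T\ge L_0$, and let $\tau$ be the first $k$ with $\log g_k>T$. The $k$-th step increases $\log g_k$ by an amount between $L_k\log P$ and $\Lambda L_k\log P$. Since $L_{k+1}\le ML_k$, it follows that $\sum_{k<\tau}L_k\le2(M+1)T$ for every $z$. Both $L_k$ and the event $k<\tau$ are determined by $D_k$, so Lemma~\ref{step} gives
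\begin{equation}\label{badtime}
\int\sum_{k<\tau}L_k1_{\{\text{step }k\text{ is bad}\}}\,d\mu\le2(M+1)\eta T.
\end{equation}
Let $e(t)$ be the measure of the set of $z\in E^*$ whose step with $\log g_k\le t<\log g_{k+1}$ is not ordinary. For a given $z$, summing \eqref{potential} shows that the corresponding $t\in[0,T]$ have total length at most
\[
\min\big(T,\ 2\Lambda\Phi_0\log P\big)+2M^2\Lambda\log P\sum_{k<\tau}L_k1_{\{\text{step }k\text{ is bad}\}}.
\]
The function $\Phi_0$ is finite on $E^*$. By dominated convergence and \eqref{badtime},
\[
\limsup_{T\to\infty}\frac1T\int_0^Te(t)\,dt\le4\eta M^2(M+1)\Lambda\log P.
\]

For a fixed $t$, the cells $D_{k+1}$ with $\log g_k\le t<\log g_{k+1}$ form a finite partition of $\Z_P$. Keep the marked ones with $L_k=L_0$. They have the form $wC'$, where $|\log a_w-t|\le\Lambda L_0\log P$ and the modulus of $C'$ divides $P^{L_0}$. A point making an ordinary step into such a cell lies in $w(C'\cap F)$. After subdividing the $C'$, we thus have an $(e(t),H)$-packing at height $t$, with $H=\lceil\Lambda L_0\log P\rceil$.

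The constants $M$ and $\Lambda$ do not depend on $\eta$. We have therefore proved that for every $\eps>0$ there is $H$ such that, for large $T$, the heights of $(\eps,H)$-packings fill more than half of $[0,T]$.

It remains to reach every height. Apply the last statement also to $\eps'=\eps P^{-H}$, obtaining $H'$. Every large $T$ is then the sum of the height of an $(\eps,H)$-packing $\{w_jC_j\}$ and the height of an $(\eps',H')$-packing $\{w_l'C_l'\}$. The sets $w_j(C_j\cap w_l'C_l')$ are pairwise disjoint, and each is the image under $w_jw_l'$ of a union of cells of modulus $P^{H+H'}$. The sets $w_l'(C_l'\cap E^*)$ lie in $E^*$ and cover it up to measure $\eps'$, and $\sum_j1/a_{w_j}\le P^H$ by disjointness. Hence
\[
\sum_{j,l}\mu\big(w_j(C_j\cap w_l'(C_l'\cap E^*))\big)\ge\sum_j\frac{\mu(C_j\cap E^*)-\eps'}{a_{w_j}}\ge\mu(E^*)-2\eps,
\]
and we have a $(2\eps,H+H')$-packing at height $T$.
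\end{proof}

\section{Fast semigroups}

We now drop the assumption that $W$ is fast and give two ways of verifying it. The first is arithmetic.

\begin{lemma}\label{thin}
If $\delta(W)>0$ and $W_p$ is thin for every prime $p\mid P$, then $W$ is fast.
\end{lemma}
\begin{proof}
A thin semigroup has $\delta=0$. So almost every $z\in E$ has an address in which every $p\mid P$ divides infinitely many slopes. Cut this address into the shortest possible consecutive blocks $u_1,u_2,\ldots$ with slopes divisible by $P$. Each block has the form $vA_i$ with $v$ in some $W_p$. Hence, for some $s<1$, the sum $\sigma$ of $a_u^{-s}$ over all possible blocks, counted as maps, is finite. The cells $u_1\cdots u_n\Z_P$ with $a_{u_1\cdots u_n}>2^{\kappa n}$ have total measure at most $(\sigma2^{-\kappa(1-s)})^n$. For large $\kappa$ the sum of these bounds over $n\ge1$ is less than $\delta(W)$, so $\mu(F_\kappa)>0$.
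\end{proof}

The second way uses the real dynamics. Let $J\subseteq K$ be a closed interval of positive length. We call $w,w'\in W$ \emph{neighbours} if $w^{-1}J\cap w'^{-1}J$ makes up at least a third of each of these two intervals. Let $\Gamma$ be the multiplicative group generated by the $a_i$.

\begin{lemma}\label{steer}
Suppose that the only homomorphisms $\ell:\Gamma\to\mathbb R$ for which $\ell(a_w/a_{w'})$ is bounded over all pairs of neighbours are the multiples of $\log$. Then $W$ is fast.
\end{lemma}

The last step of the proof keeps the prime exponents of the slope near a ray by switching between several drifts. This idea is due to Korsky \cite{Korsky}, who found suitable drifts for his semigroup by computation. Here they come from the hypothesis on neighbours.

\begin{proof}
\emph{Step 1: tilings.} Let $I\subseteq J$ be a closed interval. Its midpoint lies in a set $w^{-1}K$ whose diameter is at most $|I|/2$ and at least $|I|/(2\max a_i)$. Then $u=A_1\cdots A_rw$ satisfies
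\[
u^{-1}K\subseteq I,\qquad P\mid a_u,\qquad |u^{-1}J|\ge c|I|,
\]
where $c\in(0,1)$ does not depend on $I$. Remove $u^{-1}J$ from $I$ and repeat with the remaining intervals. In generation $n\ge0$ we choose at most $2^n$ maps, with $\sum1/a_u\le(1-c)^n$. By H\"older's inequality, there is $s<1$ for which the sum of $a_u^{-s}$ over all generations is bounded uniformly in $I$.

Call $\mathcal T\subset W$ a \emph{tiling} of $I$ if its slopes are divisible by $P$, $\sum_{\mathcal T}a_u^{-s}<\infty$, and the intervals $u^{-1}J$, $u\in\mathcal T$, partition $I$ up to a null set. We have just constructed one.

\emph{Step 2: drifts.} Put $\mathbf v(g)=(v_p(g))_{p\mid P}$, and let $\mathcal L$ be the real span of $\mathbf v(\Gamma)$. We claim that the vectors
\[
\mathbf m(\mathcal T)=\sum_{u\in\mathcal T}\frac{\mathbf v(a_u)}{a_u},
\]
where $\mathcal T$ runs over the tilings of $J$, span $\mathcal L$. Let $\ell$ be a linear form on $\mathcal L$ vanishing on all of them. We regard it also as a homomorphism on $\Gamma$.

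Let $w,w'$ be neighbours. Multiplying both on the right by a map $u$ with $u^{-1}K\subseteq J$, we may assume that $I=w^{-1}J\cap w'^{-1}J$ lies in $J$. Tile the components of $J\setminus I$ in a fixed way. Let $\mathcal T'$ be the tiling of $wI\subseteq J$ from Step~1. Then $\mathcal T'w$ is a tiling of $I$, and its contribution to $\ell(\mathbf m)$ is
\[
\sum_{u\in\mathcal T'}\frac{\ell(a_w)+\ell(a_u)}{a_wa_u}=\frac{|I|}{|J|}\big(\ell(a_w)+O(1)\big),
\]
because $1/a_w\le3|I|/|J|$. We can do the same with $w'$. Both resulting tilings of $J$ have $\ell(\mathbf m)=0$, so $\ell(a_w/a_{w'})=O(1)$. By hypothesis, $\ell$ is a multiple of $\log$. Since $\log$ is positive on every $\mathbf m(\mathcal T)$, we get $\ell=0$, and the claim follows.

\emph{Step 3: steering.} Take tilings $\mathcal T_1,\ldots,\mathcal T_e$ of $J$ whose vectors $\mathbf m_1,\ldots,\mathbf m_e$ form a basis of $\mathcal L$. Let $\pi$ be the projection of $\mathcal L$ onto the orthogonal complement of $\mathbf m_1+\cdots+\mathbf m_e$. The $\pi\mathbf m_j$ span this complement and sum to zero. So for each $X$ in it we can fix $j(X)$ with $\langle\pi\mathbf m_{j(X)},X\rangle\le-c_0|X|$, where $c_0>0$ is a constant.

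Define random maps by $w_0=id$ and $w_{n+1}=u_{n+1}w_n$. Here $X_n=\pi\mathbf v(a_{w_n})$, and $u_{n+1}$ takes each value $u\in\mathcal T_{j(X_n)}$ with probability $1/a_u$. Then
\[
\E|X_{n+1}|^2\le\E|X_n|^2-2c_0\E|X_n|+O(1),
\]
whence $\sum_{n\le2N}\E|X_n|=O(N)$. The conditional means of $a_{u_n}^{1-s}$ are bounded. So, by Markov's inequality, there is $\kappa$ such that for each $n$, with probability at least $3/4$,
\begin{equation}\label{tails}
a_{u_n\cdots u_{n-i+1}}\le2^{\kappa i}\qquad\text{for all }1\le i\le n.
\end{equation}
Hence, for a large constant $R$, the expected number of $n\in(N,2N]$ satisfying both \eqref{tails} and $|X_n|\le R$ is at least $N/2$. For these $n$ the integer vector $\mathbf v(a_{w_n})$ lies within distance $R$ of a fixed segment of length $O(N)$, so it has $O(N)$ possible values.

It follows that for some $g$ the trajectories $(u_1,\ldots,u_n)$ with $n>N$, $a_{w_n}=g$ and \eqref{tails} have total probability at least $c_1$, where $c_1>0$ does not depend on $N$. Each has probability $1/g$, so there are at least $c_1g$ of them. None extends another, so their intervals $w_n^{-1}J$ have disjoint interiors and the maps $w_n$ are distinct. As $0\le b_{w_n}\le bg$, the union of the cells $w_n\Z_P$ has measure at least $c_1/(b+1)$. By \eqref{tails}, its points satisfy the first $N$ conditions \eqref{fast}, with the $u_i$ in reverse order. Letting $N\to\infty$, we get $\mu(F_\kappa)>0$.
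\end{proof}

The next proof accumulates many small translations, in the manner of Fraser, Henderson, Olson and Robinson \cite{FHOR}.

\begin{lemma}\label{wsp}
If $K$ has non-empty interior and the weak separation property fails, then $W$ is fast.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the closure of $\{w'w^{-1}:w,w'\in W\}$ in the real affine group. It is closed under inversion, and $u'\mathcal Nu^{-1}\subseteq\mathcal N$ for $u,u'\in W$. We first show that $\mathcal N$ contains every translation $\tau_t:x\mapsto x+t$.

Take $\gamma_n\in\mathcal N\setminus\{id\}$ tending to the identity, with slopes $1+\alpha_n$. The generators have no common fixed point, since $K$ is not a point. Passing to a subsequence, we may assume that all $\gamma_n$ move the fixed point $x_0$ of one generator $A$, of slope $a$. We have
\[
A^k\gamma_nA^{-k}x=x+\alpha_n(x-x_0)+a^k(\gamma_nx_0-x_0).
\]
Choosing $k=k(n)$ suitably and passing to a limit, we find for every $\eps>0$ a translation $\tau_t\in\mathcal N$ with $\eps\le|t|\le a\eps$. By inversion we may take $t>0$. Now $w'\tau_tw^{-1}=\tau_{a_{w'}t}w'w^{-1}$. So for every $\gamma=w'w^{-1}$ and every $\eps>0$ there is $t\in[\eps,a\eps]$ with $\tau_t\gamma\in\mathcal N$. By compactness this remains true for all $\gamma\in\mathcal N$. Iterating from the identity and letting $\eps\to0$, we obtain all $\tau_t$ with $t\ge0$, and then all $\tau_t$.

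Let $\ell:\Gamma\to\mathbb R$ be a homomorphism with $|\ell(a_w/a_{w'})|\le C$ for all neighbours. If $\ell$ is not a multiple of $\log$, there are powers $u,u'$ of two generators with $a_{u'}/a_u$ as close to $1$ as we wish and $|\ell(a_{u'}/a_u)|>2C$. After multiplying both on the right by a high power of $A_1$, the number $t=u'^{-1}(0)-u^{-1}(0)$ is also as small as we wish. Then both $\tau_t$ and $u'\tau_tu^{-1}:x\mapsto(a_{u'}/a_u)x$ are close to the identity. If $w'w^{-1}$ approximates $\tau_t$ well enough, then $(w,w')$ and $(uw,u'w')$ are both pairs of neighbours. Hence $|\ell(a_{u'}/a_u)|\le2C$, a contradiction. So Lemma~\ref{steer} applies.
\end{proof}

Together with Lemma~\ref{positive}, this proves Theorem~\ref{real}.

\begin{lemma}\label{face}
If the real attractor of a proper face $V$ has non-empty interior, then $W$ is fast.
\end{lemma}
\begin{proof}
As $K\supseteq K(V)$, it suffices to disprove weak separation. There are a generator $A$ and a prime $p$ which divides the slope of $A$ but no slope in $V$. Choose $u\in V$ with $u^{-1}K\subseteq K(V)$ and put $A'=Au$. The fixed point $x_0$ of $A'$ lies in $A'^{-1}K\subseteq K(V)$.

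Given $N$, let $X=a_{A'}^N$. For $1\le j\le N$ we can choose $v_j\in V$ with $v_jx_0\in K(V)$ so that the slope of $w_j=v_jA'^j$ lies in $[X,X\max a_i]$. The $w_j$ are distinct, since their slopes have distinct $p$-adic valuations. The $N$ pairs $(a_{w_j}/X,w_jx_0)$ lie in a fixed compact set. For large $N$ two of them are arbitrarily close, and then $w_jw_k^{-1}\ne id$ is arbitrarily close to the identity.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{exists}]
If $\delta(W)=0$, both theorems follow from \eqref{upper}. Let $\delta(W)>0$. Call a face $V$, possibly $W$ itself, \emph{minimal} if $\delta(V)>0$ and all proper faces of $V$ have $\delta=0$. Minimal faces exist. By tameness, each proper face of a minimal $V$ is thin or has a real attractor with non-empty interior. So $V$ is fast, by Lemma~\ref{thin} or Lemma~\ref{face}. By Lemma~\ref{zeroone}, its sets $E^*$ and $E$ agree up to a null set.

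In Theorem~\ref{exists} the semigroup $W$ is itself minimal, so Lemma~\ref{limit} applies. In Theorem~\ref{main}, every orbit of $W$ contains an orbit of a minimal face, which has positive lower density by Lemma~\ref{positive}.

It remains to treat $W(\{0,\ldots,N\})$. We view the attractors of all faces as subsets of $\Z_P$. Given an address of $z\in E$, let $m$ be the product of the primes $p\mid P$ which divide only finitely many of its slopes. Then $z\in W(E^\circ(W_m))$. If $\delta(W_m)>0$, then $W_m$ contains a minimal face $V$, and by Lemma~\ref{zeroone} the set $W_m(E(V))$ contains almost all of $E^\circ(W_m)$. Hence, given $\eps>0$, finitely many sets $u_1E(V_1),\ldots,u_nE(V_n)$, with $u_l\in W$ and $V_l$ minimal, cover $E$ up to measure $\eps$.

Choose $k$ with $\mu(E_k(V_l))\le\delta(V_l)+\eps/n$ for all $l$. For large $N$, the set $V_l(\{0,\ldots,N\})$ has lower density at least $\delta(V_l)-\eps/n$ by Lemma~\ref{positive}, and all but finitely many of its elements lie in $E_k(V_l)$. So the non-negative integers of $E_k(V_l)$ which it omits have upper density at most $2\eps/n$. Applying the $u_l$, we see that $W(\{0,\ldots,N\})$ has lower density at least $\delta(W)-3\eps$. In view of \eqref{upper}, the proof is complete.
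\end{proof}

\begin{remark}\label{two}
A semigroup $V$ whose slopes are powers of one prime $q$ is thin or has $\delta(V)>0$. In particular, $W$ is tame if $P$ has at most two prime factors. Indeed, let $n(x)$ count the maps in $V$ with slope at most $x$. Cutting a word at one letter gives $n(xy)\le(r+1)n(x)n(y)$ for $x,y\ge1$. If $(r+1)n(x)<x$ for some $x>1$, then $V$ is thin. Otherwise, for infinitely many $k$ there are $\gg q^k$ maps of slope $q^k$. At most $b+1$ of them share a cell $w\Z_q$, so $\delta(V)>0$.
\end{remark}

\section{Klarner's triple}

We now prove Theorem~\ref{maximal}. Let $V=\langle2x,3x+2,6x+3\rangle$, and let $W$ be generated by $V$ and $A$. For the real dynamics it is convenient to conjugate by $x\mapsto-x$. Then $Ax=ax-c$, and the generators of $V$ become
\[
Rx=2x,\qquad Tx=6x-3,\qquad Sx=3x-2.
\]
They map $[0,\frac12]$, $[\frac12,\frac23]$ and $[\frac23,1]$, respectively, onto $J=[0,1]=K(V)$. We show that $W$ is fast. If $a$ has a prime factor $p\ge5$, then $V=W_p$ and Lemma~\ref{face} applies. So assume that $\Gamma$ is generated by $2$ and $3$. We shall verify the hypothesis of Lemma~\ref{steer}.

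Note first that every $y\in(0,1)\cap\Z[1/6]$ is sent to $\frac12$ or $\frac23$ by an element of $V$. Indeed, apply at each step the generator whose interval contains the current point. If we never meet $\frac12$ or $\frac23$, we stay in $(0,1)$. Then we cannot eventually use only $R$ or only $S$, so the denominator becomes $1$, which is absurd.

Next, there is $w\in W\setminus V$ with $w^{-1}J\subseteq J$. If $c<a$, take $w=A$. Otherwise take $w=AS^nR$ with $n$ large, so that $w^{-1}J\subseteq[\frac12,\frac12+O(3^{-n})]$. An element of $V$ with this property must end in $R^kT$, where $k\to\infty$ with $n$. But $v_2(a_w)$ does not depend on $n$, so $w\notin V$.

Let $v\in V$ have the largest slope subject to $w^{-1}J\subseteq v^{-1}J$. Then $a_w>a_v$, and some interior point $x$ of $w^{-1}J$ has $vx\in\{\frac12,\frac23\}$. Composing $w$ with an element of $V$, we get $w'\in W$ with $w'x\in\{\frac12,\frac23\}$ and $a_{w'}>a_v$. At least one of the following cases occurs.

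\emph{Case 1: $v_3(a_{w'})>v_3(a_v)$.} We have $T(\frac12)=S(\frac23)=0$, and the slopes of $T$ and $S$ each contain one factor $3$. Composing $v$ and $w'$ with these maps, and then with powers of $R$, we obtain $w_1,w_2\in W$ with
\[
w_2=3^ew_1,\qquad e\ge1.
\]
We claim that $e$ can be increased. Take $k$ with $2^k>3^e$ and $y$ with $w_1y=2^{-k}$. The dyadic number $w_2y=3^e2^{-k}$ is sent to $\frac12$ by some $v'\in V$. This $v'$ is not a power of $R$, so its slope is divisible by $3$. The maps $TR^{k-1}w_1$ and $Tv'w_2$ both vanish at $y$. After composition with powers of $R$ they form a new pair with a larger exponent. Thus $e$ can be arbitrarily large. If $1\le3^e2^{-n}<2$, then $R^nw_1$ and $w_2$ are neighbours.

\emph{Case 2: $v_2(a_{w'})>v_2(a_v)$.} We use the other endpoint. We have $R(\frac12)=T(\frac23)=1$, the slopes of $R$ and $T$ each contain one factor $2$, and $1-Sx=3(1-x)$. This gives $w_1,w_2\in W$ with
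\[
1-w_2=2^e(1-w_1),\qquad e\ge1.
\]
Take $k$ with $3^k>2^e$ and $y$ with $w_1y=1-3^{-k}$. Then $w_2y=1-2^e3^{-k}$ is sent to $\frac23$ by some $v'\in V$. This $v'$ is not a power of $S$, so its slope is even. The maps $TS^{k-1}w_1$ and $Tv'w_2$ both send $y$ to $1$ and yield a larger exponent. If $1\le2^e3^{-n}<3$, then $S^nw_1$ and $w_2$ are neighbours.

In both cases there are neighbours whose slopes have ratio $2^i3^j\in[1,3]$ with $|j|$ arbitrarily large. If $\ell$ is bounded on these ratios, then so is $\ell-\frac{\ell(2)}{\log2}\log$. Its value at $2^i3^j$ is proportional to $j$, so it vanishes. Thus $W$ is fast by Lemma~\ref{steer}, and its orbits have positive lower density by Lemma~\ref{positive}.

Finally, let $a\ge3$. The faces $W_2$ and $W_3$ are thin, and every other proper face lies in one of them or equals $V$. The orbits of $V$ have density zero by \cite[Theorems 3 and 4]{Kalmynin}, so $\delta(V)=0$ by Theorem~\ref{main}. Since $K(V)$ is an interval, Theorem~\ref{exists} applies to $W$. This proves Theorem~\ref{maximal}.

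\section{Conclusion}

For tame semigroups, Problem~1 reduces to a question about congruences: the orbits have positive density exactly when the densities of the sets $\bigcup A_{i_1}\cdots A_{i_k}\Z$ do not tend to zero. In particular, the answer does not depend on the starting point. It can be very sensitive to the generators. Besides Theorem~\ref{maximal}, Lemma~\ref{face} shows that each of the six semigroups in \cite{Kalmynin} acquires orbits of positive lower density when we adjoin one map whose slope, however large, has a prime factor $p\ge5$.

Two questions remain open. First, we have not removed the tameness hypothesis. A semigroup violating it would need a proper face which is not thin, although its profinite attractor is null and its real attractor has empty interior. We do not know whether such a face exists. Second, Theorem~\ref{main} is not an algorithm, and we do not know whether the positivity of $\delta(W)$ is decidable in general. The real attractors of such systems can have positive measure and empty interior \cite{JX}, which suggests that $E$ can be just as complicated. Our proofs make no assumption on the interior of $E$.

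\end{document}
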